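\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\va}{v_{\alpha^*}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\K}{\textup{(\textbf{K})}}
\newcommand{\D}{\textup{(\textbf{D})}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Sharp asymptotics and the failure of ratio limits at isolated singularities of $p$-Laplacian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
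\maketitle

\begin{abstract}
We consider positive solutions of $-\Delta_p u+V|u|^{p-2}u=0$ near an isolated singular point $\zeta\in\{0,\infty\}$ in $\R^d$, where $|x|^pV$ is bounded. Every such solution has a limit at $\zeta$ if just one of $V_+$, $V_-$ satisfies a Kato condition at $\zeta$. For all $1<p<\infty$ we give an integral condition under which every positive solution is asymptotic either to a constant or to a multiple of the fundamental solution, and both behaviors occur. The condition is necessary when $V$ has one sign. On the other hand, for $p\notin\{2,d\}$ we construct a smooth $V$, with $|x|^pV$ arbitrarily small, for which quotients of positive solutions have no limit at $\zeta$. This disproves a conjecture of Fraas and Pinchover.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns positive solutions of the equation
\begin{equation}\label{eq}
Q'(u):=-\Delta_p u+V|u|^{p-2}u=0
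\end{equation}
in punctured neighborhoods of a point $\zeta\in\{0,\infty\}$. Here $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$, $1<p<\infty$ and $x\in\R^d$, $d\ge2$. After a dilation, the real function $V$ is defined in $\Omega=\{0<|x|<1\}$ if $\zeta=0$, and in $\Omega=\{|x|>1\}$ if $\zeta=\infty$. We always assume that $V$ is \emph{Fuchsian}:
\begin{equation}\label{fuchs}
|x|^pV\in L^\infty(\Omega).
\end{equation}
We write $u\sim v$ if $u/v$ has a finite positive limit at $\zeta$, and $u\asymp v$ if $u/v$ lies between two positive constants.

\begin{example}
Let $\alpha^*=(p-d)/(p-1)$. Put $\va=|x|^{\alpha^*}$ if $p\ne d$, and $\va=|\log|x||$ if $p=d$. For $V=0$ the functions $a+b\va$ solve \eqref{eq}, so the two model behaviors are $u\sim1$ and $u\sim\va$. As in \cite{FP2}, we speak of the \emph{classical cases} when $\va\to\infty$ at $\zeta$ (that is, $\zeta=0$ and $p\le d$, or $\zeta=\infty$ and $p\ge d$), and of the \emph{nonclassical cases} when $\va\to0$.
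\end{example}

We ask for which potentials this picture persists.

\begin{definition}
Let $X_r$ be the part of $\Omega$ between the sphere $|x|=r$ and $\zeta$ in the classical cases, and between the spheres $|x|=r$ and $|x|=1$ in the nonclassical cases. The \emph{Kato condition} and the \emph{Dini condition} at $\zeta$ are
\begin{gather}
\left|\int_\zeta^1\Big(r^{1-d}\int_{X_r}|V|\dd x\Big)^{\frac1{p-1}}\dd r\right|<\infty,\tag{\textbf{K}}\\
\int_\Omega|V|\,\va^{\,p-1}\dd x<\infty.\tag{\textbf{D}}
\end{gather}
\end{definition}

By Lemma~\ref{lem:KD}, \K\ implies \D\ if $p\ge2$, and \D\ implies \K\ if $p\le2$.

The subject goes back to Serrin \cite{S2} and to Kichenassamy and V\'eron \cite{KV}. The closest earlier work is by Fraas and Pinchover. Their conditions (C1) and (C2) are \K\ and \D\ for a radial majorant of $|V|$.

\begin{theorem}[{\cite[Theorems 1.14 and 1.17]{FP2}}]\label{thm:FP}
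Let $|V|\le G=g(|x|)|x|^{-p}$, where $g$ is positive, bounded and continuous, and $G$ satisfies \K. Then every positive solution near $\zeta$ has a limit $\ell\in[0,\infty]$. For $p\ne d$, one has $\ell>0$ in the classical cases and $\ell<\infty$ in the nonclassical cases. If $G$ also satisfies \D, then both $0<\ell<\infty$ and $\ell=\lim_{x\to\zeta}\va$ occur. In the nonclassical cases, if the potential is integrable near $\zeta$, then $\ell=0$ implies $u\sim\va$.
\end{theorem}

It is conjectured in \cite[Remarks 1.18]{FP2} that (C1) and (C2) can replace integrability in the last assertion. For $p<d$, removability theorems and two-sided bounds under Kato type hypotheses are found in \cite{LS,LSS,JV}. In particular, for $V\le0$ Jaye and Verbitsky \cite{JV} showed that comparability of the fundamental solution with $\va$ is governed by a Riesz potential when $p\le2$ and by a Wolff potential when $p>2$. The same division appears below. The later papers \cite{GP1,GP2,Hou} extend the ratio limit theory of \cite{FP1} to more general operators and locally rougher potentials. Their ratio limit theorems assume that the potential disappears under suitable dilations.

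Our first result removes the radial majorant, and leaves one of the two parts $V_\pm=\max\{\pm V,0\}$ unrestricted.

\begin{theorem}\label{thm:limit}
Suppose that at least one of $V_+$, $V_-$ satisfies \K. Then every positive solution of \eqref{eq} near $\zeta$ has a limit in $[0,\infty]$ at $\zeta$.
\end{theorem}

Next we classify the solutions, in all cases including $p=d$.

\begin{theorem}\label{thm:main}
Suppose that $V$ satisfies \K. Then every positive solution of \eqref{eq} near $\zeta$ is of one of the two types
\[
\textup{(a)}\quad u\sim1,\qquad\qquad\textup{(b)}\quad\lim_{x\to\zeta}\frac{\log u(x)}{\log\va(x)}=1,
\]
and both types occur. If $V$ also satisfies \D, which is automatic for $p\ge2$, then every solution of type \textup{(b)} satisfies $u\sim\va$.
\end{theorem}

These hypotheses cannot be weakened.

\begin{theorem}\label{thm:nec}
Let $V\ge0$ or $V\le0$. If some solution satisfies $u\asymp1$ near $\zeta$, then \K\ holds. If some solution satisfies $u\asymp\va$ near $\zeta$, then \D\ holds.
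\end{theorem}

\begin{remarks}
1. Thus, for $V$ of one sign, the positive solutions form exactly the two classes $u\sim1$ and $u\sim\va$ \emph{if and only if} \K\ holds (for $p\ge2$) or \D\ holds (for $p\le2$).

2. Theorem~\ref{thm:main} contains Theorem~\ref{thm:FP} and proves the conjecture in \cite[Remarks 1.18]{FP2}. It also applies to potentials with no admissible radial majorant. An example at $\zeta=0$ is $|x|^{-p}$ times the indicator function of the horn $\{|(x_1,\dots,x_{d-1})|<x_d^2\}$.

3. For $V\ge0$, the existence of the limit was proved in \cite{FP1} under further assumptions. Under \eqref{fuchs} alone it fails, even for $p=2$ \cite[Example~9.1]{P94}. For $\zeta=0$ and $p\le d$, the first assertion of Theorem~\ref{thm:nec} is essentially the lower Wolff potential bound of Kilpel\"ainen and Mal\'y \cite{KM}.
\end{remarks}

Fraas and Pinchover conjectured that a relative form of this theory survives under \eqref{fuchs} alone (\cite[Conjecture 8.9]{FP2}, see also \cite[Conjecture 1.1]{FP1}). Namely, if the equation has a global positive solution, then
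\begin{itemize}
\item[(i)] the quotient of any two positive solutions has a limit in $[0,\infty]$ at $\zeta$;
\item[(ii)] the global positive solution with minimal growth away from $\zeta$ is unique up to a factor;
\item[(iii)] the positive solutions near $\zeta$ form exactly two classes under $\sim$.
\end{itemize}
For an equation on $\R^d$ and $\zeta=\infty$, (ii) is the positive Liouville theorem. Statements (i) and (ii) hold for $p=2$ \cite{P94}, and for radial or weakly Fuchsian potentials \cite{FP1}. We show that all three are false in general. Let $\mathcal C_\pm=\{x\ne0:\pm x_d\ge|x|/\sqrt2\}$.

\begin{theorem}\label{thm:cex}
Let $p\notin\{2,d\}$ and $\varepsilon>0$. There are $V\in C^\infty(\R^d\setminus\{0\})$ with $|V|\le\varepsilon|x|^{-p}$, a number $\beta_0>0$, and solutions $u_\beta\asymp1$ of \eqref{eq} in $\R^d\setminus\{0\}$, $0\le\beta\le\beta_0$, such that
\[
u_\beta\ge u_0,\qquad u_\beta=1\ \text{ in }\mathcal C_+,\qquad u_\beta=e^\beta\ \text{ in }\mathcal C_-.
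\]
In particular, for $\beta\ne\beta'$ the quotient $u_\beta/u_{\beta'}$ has no limit at $0$ or at $\infty$.

If $p<d$, there is also a potential in $C^\infty(\R^d)$, satisfying the same bound, for which \eqref{eq} has a continuum of pairwise nonproportional positive solutions in $\R^d$.
\end{theorem}

The paper is organized as follows. In Section~\ref{sec2} we pass to a cylinder and collect standard tools. Section~\ref{sec3} contains a Wolff type estimate and the proof of Theorem~\ref{thm:limit}. Theorems~\ref{thm:main} and \ref{thm:nec} are proved in Sections~\ref{sec4} and \ref{sec5}. Theorem~\ref{thm:cex} is proved in Section~\ref{sec6}, which relies only on Section~\ref{sec2}. Section~\ref{sec7} treats solutions of minimal growth and the strong comparison principle.

\section{Preliminaries}\label{sec2}

Put $t=-\log|x|$, $c=p-d$ if $\zeta=0$, and $t=\log|x|$, $c=d-p$ if $\zeta=\infty$. Then $\zeta$ corresponds to $t=+\infty$, and the classical cases to $c\le0$. We work on $\R\times S^{d-1}$ with the product metric and the normalized measure on the sphere. We write $Z(a,b)=(a,b)\times S^{d-1}$ and $S_t=\{t\}\times S^{d-1}$, and a bar denotes the mean over $S_t$. With $A(z)=|z|^{p-2}z$ and $q=|x|^pV\in L^\infty$, equation \eqref{eq} becomes
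\begin{equation}\label{cyl}
P(u):=e^{-ct}\diver\big(e^{ct}A(\nabla u)\big)=qu^{p-1}.
\end{equation}
Solutions are understood in the weak sense. Supersolutions satisfy $P(u)\le qu^{p-1}$, and subsolutions the reverse inequality.

If $c\ne0$, then $\va$ becomes $\Gamma(t)=e^{\gamma t}$ with $\gamma=-c/(p-1)$. If $c=0$, it becomes $\Gamma(t)=t$, and we put $\gamma=1$. In both cases $e^{ct}A(\Gamma')=A(\gamma)$. The \emph{flux} $J$ of a solution satisfies
\begin{equation}\label{flux}
J(t):=e^{ct}\,\overline{|\nabla u|^{p-2}u_t},\qquad J'=e^{ct}\,\overline{qu^{p-1}}.
\end{equation}
For a bounded $f\ge0$ on $Z(0,\infty)$ let
\[
\cI_f(t)=\int_t^\infty e^{c(s-t)}\bar f(s)\dd s\quad(c\le0),\qquad \cI_f(t)=\int_0^t e^{c(s-t)}\bar f(s)\dd s\quad(c>0).
\]
For $f=|q|$, condition \K\ reads $\int_0^\infty\cI_f^{1/(p-1)}\dd t<\infty$, and \D\ reads $\int_0^\infty e^{ct}\Gamma^{p-1}\bar f\dd t<\infty$.

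We use the following standard facts \cite{S1,Tr,DiB,Lie,HKM}. Here $E$ is a compact subset, with nonempty interior, of a bounded domain in which the hypothesis holds. The constants are invariant under translations in $t$.
\begin{itemize}
\item[(F1)] Bounds on $w$ and $P(w)$ give interior $C^{1,\alpha}$ bounds. These hold up to a boundary sphere on which $w$ is constant. If $w\ge0$ and $|P(w)|\le Mw^{p-1}+k^{p-1}$, then $\sup_Ew\le C_M(\inf_Ew+k)$. In particular, $\nabla\log u$ is bounded near $\zeta$ for every positive solution $u$.
\item[(F2)] If $P(w)\ge0$, then $\sup_Ew_+\le C_r\|w_+\|_{L^r}$ for every $r>0$.
\item[(F3)] If $w\ge0$ and $P(w)\le0$, then $\|w\|_{L^r(E)}\le C\inf_Ew$ for some $r>p-1$. Hence the strong minimum principle holds. Testing with $\eta^pw^{-\epsilon}$, where $\eta$ is a cutoff, and applying H\"older's inequality, one also gets $\int_E|\nabla w|^{p-1}\le C(\inf_Ew)^{p-1}$.
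\end{itemize}

Let $u=e^U$ be a subsolution and $v=e^Y$ a supersolution, both locally Lipschitz. Let $\eta\ge0$ be Lipschitz, with $\eta(u-v)_+$ vanishing on the boundary of the domain. Following Lindqvist \cite{Lin}, test the two inequalities with $\eta(u^p-v^p)_+u^{1-p}$ and $\eta(u^p-v^p)_+v^{1-p}$, and subtract. The convexity of $|z|^p$ gives
\begin{equation}\label{picone}
p\int_{\{u>v\}}\!\!e^{ct}\eta v^p\big(A(\nabla U)-A(\nabla Y)\big)\cdot\nabla(U-Y)\le\int e^{ct}(u^p-v^p)_+|A(\nabla U)-A(\nabla Y)||\nabla\eta|.
\end{equation}
For $\eta=1$ this yields the weak comparison principle. Consequently, the maximum of $t\mapsto\max_{S_t}u/v$ over any compact interval is attained at an endpoint, so this function is eventually monotone. We also recall that the Dirichlet problem with smooth nonnegative data is solvable in a smooth bounded domain, provided there is a positive supersolution near its closure \cite{GS}.

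\begin{lemma}\label{lem:KD}
Condition \K\ implies $\int_{Z(t,t+1)}f\to0$ as $t\to\infty$. It implies \D\ if $p\ge2$, and follows from \D\ if $p\le2$.
\end{lemma}

\begin{proof}
Let $c\ne0$ and $m_n=\int_{Z(n,n+1)}f$. On $[n,n+1]$ we have $C^{-1}m_{n\pm1}\le\cI_f\le C\sum_ke^{-|c||n-k|}m_k$, where the sign is that of $-c$. We use Young's convolution inequality if $p\le2$, and subadditivity of $r^{1/(p-1)}$ if $p\ge2$. It follows that \K\ is equivalent to $\sum m_n^{1/(p-1)}<\infty$, while \D\ means $\sum m_n<\infty$.

If $c=0$, then $p=d\ge2$ and $\cI_f$ is nonincreasing. So \K\ gives $\cI_f\le Ct^{1-p}$, and
\[
\int_0^\infty t^{p-1}\bar f\dd t=(p-1)\int_0^\infty t^{p-2}\cI_f\dd t\le C\int_0^\infty\cI_f^{1/(p-1)}\dd t.
\]
For $p=2$ the first equality shows that the two conditions coincide.
\end{proof}

The next fact is known; we recall the argument, which goes back to \cite{KV}.

\begin{lemma}\label{lem:entire}
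A positive solution of $P(h)=0$ on the whole cylinder is constant if $c=0$. If $c\ne0$, it equals $a+b\Gamma$ with $a,b\ge0$.
\end{lemma}

\begin{proof}
By comparison, $m=\min_{S_t}h$ is a concave function of $\Gamma$, and $M=\max_{S_t}h$ is a convex one. If $c=0$, then $m$ is positive and concave on $\R$, hence constant, and (F3) applies.

Let $c\ne0$, $a=\lim_{\Gamma\to0}m$ and $b=\lim_{\Gamma\to\infty}m/\Gamma$. By concavity, $h\ge a+b\Gamma$. Harnack's inequality for $h-a$ gives $M\to a$ as $\Gamma\to0$. If $\Gamma(t_k)\to\infty$, every limit of $h(t_k+\cdot)/\Gamma(t_k)$ touches $b\Gamma$ from above. It therefore equals $b\Gamma$: this follows from (F3) if $b=0$, and otherwise from the linear strong maximum principle, since $\nabla\Gamma\ne0$. Thus $M/\Gamma\to b$ as $\Gamma\to\infty$, and convexity gives $M\le a+b\Gamma$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $w$ and $P(w)$ be bounded for large $t$, and let $P(w)\ge-f$, where $f\ge0$ and $\int_{Z(t,t+1)}f\to0$. If $\max_{S_t}w\to\ell$ as $t\to\infty$, then $w\to\ell$.
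\end{lemma}

\begin{proof}
By (F1), the translates $w(t_k+\cdot)$ with $t_k\to\infty$ are precompact in $C^1_{\rm loc}$. Any limit $h$ satisfies $P(h)\ge0$ and has maximum $\ell$ on every sphere. By (F3), $h\equiv\ell$.
\end{proof}

\section{A Wolff type estimate and the existence of the limit}\label{sec3}

Consider $Z(T,N)$ with $T\ge2$ and $N\ge T+4$. If $c\le0$, we call $S_T$ its \emph{fixed end} and $S_N$ its \emph{free end}. If $c>0$, the names are interchanged. A \emph{block} is a set $[a,a+4]\times S^{d-1}$ with $T\le a\le N-4$. Let $\Theta=1$ if $c\ne0$, and $\Theta=N$ if $c=0$. For $f$ satisfying \K\ put
\[
\omega(T)=\int_{T-2}^\infty\cI_f^{1/(p-1)}\dd t,
\]
so that $\omega(T)\to0$ as $T\to\infty$. The proof of the next lemma adapts the Poisson modification argument by which Trudinger and Wang \cite{TW} reproved the estimate of \cite{KM}.

\begin{lemma}\label{lem:wolff}
Let $f\ge0$ be bounded and satisfy \K, and let $g\ge0$ be a bounded function on the free end. Let $\mu$ be the measure with density $e^{ct}f$ in $Z(T,N)$ and surface density $e^{ct}g$ on the free end. Let $W\in W^{1,p}(Z(T,N))$ vanish on the fixed end and satisfy
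\[
\int e^{ct}A(\nabla W)\cdot\nabla\varphi=\int\varphi\dd\mu
\]
for all $\varphi\in W^{1,p}$ vanishing there. Then $W\ge0$, and every block contains a point at which
\[
W\le C\big(\omega(T)+\Theta\,\bar g^{1/(p-1)}\big),\qquad C=C(p,d).
\]
\end{lemma}

\begin{proof}
The function $W$ exists by minimization, and testing with $W_-$ shows $W\ge0$. Let $t_j=T+2j$ if $c\le0$, and $t_j=N-2j$ if $c>0$. Consider those $j\ge1$ for which $D_j=Z(t_j-\frac12,t_j+\frac12)$ has its closure in $Z(T,N)$. In each $D_j$, replace $W$ by the solution of $P(h)=0$ with the same boundary values.

The resulting function $\widetilde W$ is continuous in $Z(T,N)$ and satisfies $P(\widetilde W)\le0$ \cite[Chapter~7]{HKM}. So it satisfies the same integral identity with a measure $\nu\ge0$, which equals $\mu$ outside $\bigcup\overline{D_j}$. Testing both identities with a cutoff equal to $1$ near $\overline{D_j}$ shows that $\nu(\overline{D_j})=\mu(\overline{D_j})$.

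For $j\ge0$, let $Y_j$ be the region between $S_{t_j}$ and the free end, the latter included. Then
\[
\nu(Y_j)\le Ce^{ct_j}\delta_j^{p-1},\qquad\delta_j^{p-1}:=\cI_f(t_j\mp1)+e^{-|c|l_j}\bar g.
\]
Here $l_j$ is the length of $Y_j$, and the upper sign is for $c\le0$.

Put $a_j=\max_{S_{t_j}}\widetilde W$, with $a_0=0$. For $k>0$ we test with the function $\varphi$ equal to $\min\{(\widetilde W-a_j)_+,k\}$ in $Y_j$ and to $0$ elsewhere. This gives $\int e^{ct}|\nabla\varphi|^p\le k\nu(Y_j)$. Since $\varphi=0$ on $S_{t_j}$, Poincar\'e's inequality yields
\[
\big|D_{j+1}\cap\{\widetilde W-a_j>k\}\big|\le C(\delta_j/k)^{p-1}.
\]
Hence $\|(\widetilde W-a_j)_+\|_{L^{(p-1)/2}(D_{j+1})}\le C\delta_j$. Since $P(\widetilde W)=0$ in $D_{j+1}$, (F2) gives $a_{j+1}\le a_j+C\delta_j$.

For $t$ between $t_j\mp1$ and $t_j\mp2$ we have $\cI_f(t_j\mp1)\le C\cI_f(t)$. Therefore $\sum\delta_j\le C(\omega(T)+\Theta\bar g^{1/(p-1)})$, which bounds all the $a_j$. Finally, each block contains some $\overline{D_j}$, and $\min_{\partial D_j}W\le a_j$ by the minimum principle.
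\end{proof}

\begin{corollary}\label{cor:barrier}
If $f\ge0$ is bounded and satisfies \K, there is a solution of $-P(W)=f$ in $Z(3,\infty)$ with $W\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Take $T=2$ and $g=0$ in Lemma~\ref{lem:wolff}. By (F1), the solutions are bounded in $Z(3,N-1)$ uniformly in $N$. A subsequence converges to a bounded solution $W$ in $Z(3,\infty)$. As $P(-W)\ge0$, the function $\max_{S_t}(-W)$ is eventually monotone. By Lemma~\ref{lem:max}, $W$ has a limit, and we subtract it.
\end{proof}

\begin{corollary}\label{cor:osc}
Let $V$ satisfy \K, and define $\omega$ using $f=|q|$. Let $u\ge0$ be a solution in $Z(T,N)$ which is $C^1$ up to the boundary. Let $M=\max u>0$, and let $\Lambda^{p-1}$ be the mean of $|\nabla u|^{p-1}$ over the free end. Then every block contains a point at which $u$ lies within
\[
C\big(M\omega(T)+\Theta\Lambda\big)
\]
of the range of $u$ on the fixed end.
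\end{corollary}

\begin{proof}
Take $W$ from Lemma~\ref{lem:wolff} with $g=(|\nabla u|/M)^{p-1}$. Let $k_\pm$ be the maximum of $\pm u$ on the fixed end. Subtract the integral identity for $MW$ from that for $\pm u$, and test with $(\pm u-k_\pm-MW)_+$. The monotonicity of $A$ gives $\pm u\le k_\pm+MW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We use barriers of the same form as in \cite{FP2}, with $W$ in place of the radial potential used there.

Suppose that $V_-$ satisfies \K. Take $W$ from Corollary~\ref{cor:barrier} with $f=q_-$, and put $z=1+2W$. For large $t$ we have $0<z<2$, and so $P(z)=-2^{p-1}q_-\le qz^{p-1}$. Thus $z$ is a supersolution, and $\max_{S_t}u/z$ is eventually monotone. Since $z\to1$, we get $\max_{S_t}u\to\ell\in[0,\infty]$. If $\ell=\infty$, then $u\to\infty$ by Harnack's inequality. Otherwise $u\to\ell$ by Lemmas~\ref{lem:KD} and \ref{lem:max}.

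If $V_+$ satisfies \K, take $f=q_+$. Then $1-2W$ is a subsolution for large $t$, and so $\min_{S_t}u\to\ell\in[0,\infty]$. If $\ell<\infty$, then $u$ is bounded by Harnack's inequality, and Lemma~\ref{lem:max} applies to $-u$.
\end{proof}

\section{The asymptotic behavior of positive solutions}\label{sec4}

In this section $V$ satisfies \K, and $u$ is a positive solution near $\zeta$. Define $\lambda(t)$ by
\begin{equation}\label{lambda}
J=A(\gamma\lambda\bar u/\Gamma).
\end{equation}
For $u=a+b\Gamma$ this gives $\lambda=b\Gamma/u$, the share of the fundamental solution in $u$.

\begin{lemma}\label{lem:blow}
Every sequence $t_k\to\infty$ has a subsequence such that, for some $\lambda_0\in[0,1]$,
\[
\frac{u(t,\cdot)}{\bar u(t_k)}\to1-\lambda_0+\lambda_0\rho,\qquad\lambda(t)\to\frac{\lambda_0\rho}{1-\lambda_0+\lambda_0\rho},
\]
locally uniformly in $\rho=\Gamma(t)/\Gamma(t_k)\in(0,\infty)$. If $c\ne0$, the first convergence holds in $C^1_{\rm loc}$. If $c=0$, then $\nabla\log u\to0$, and
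\[
t_k^{p-1}\,\bar u(t_k)^{-p}\int_{Z(t_k,2t_k)}|\nabla u|^p\to\lambda_0^p.
\]
\end{lemma}

\begin{proof}
By (F1) and Lemma~\ref{lem:KD}, a subsequence of $u(t_k+\cdot)/\bar u(t_k)$ converges in $C^1_{\rm loc}$ to a positive solution of $P(h)=0$. For $c\ne0$, Lemma~\ref{lem:entire} finishes the proof.

Let $c=0$. The same argument shows that $\nabla\log u\to0$, and so $u/\bar u\to1$. Condition \D\ holds by Lemma~\ref{lem:KD}. Testing with $\eta^pu^{1-p}$ gives
\begin{equation}\label{logcac}
\int_{Z(N,2N)}|\nabla\log u|^p\le CN^{1-p}+C\int_{Z(N/2,\infty)}|q|\le CN^{1-p}.
\end{equation}
So the mean of $\log u$ has bounded oscillation on $[N,2N]$. With $n_k=t_k/\bar u(t_k)$ define
\[
y_k(\rho)=\frac{\bar u(t_k\rho)}{\bar u(t_k)},\qquad J_k(\rho)=n_k^{p-1}J(t_k\rho),\qquad e_k(\rho)=n_k^p\,\overline{|\nabla u|^p}(t_k\rho).
\]
The $y_k$ are locally bounded above and away from zero, and the $e_k$ are bounded in $L^1_{\rm loc}(0,\infty)$. H\"older's inequality gives $|y_k'|^p\le e_k$ and $|J_k|^{p'}\le e_k$, where $p'=p/(p-1)$. By \eqref{flux} and \D, $J_k'\to0$ in $L^1_{\rm loc}$. So along a subsequence $y_k\to y>0$, locally uniformly and weakly in $W^{1,p}_{\rm loc}$, and $J_k$ tends locally uniformly to a constant $J_\infty$.

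Now test the equation with $u\,\eta(t/t_k)$, where $\eta\in C_0^\infty(0,\infty)$. Using \D\ and $u/\bar u\to1$, we get
\[
\int\eta e_k\dd\rho=-\int\eta'y_kJ_k\dd\rho+o(1)\longrightarrow\int\eta J_\infty y'\dd\rho.
\]
By lower semicontinuity, $J_\infty y'\ge|y'|^p/p+|J_\infty|^{p'}/p'$ almost everywhere. This is the case of equality in Young's inequality, so $A(y')=J_\infty$. Thus $y$ is affine and positive on $(0,\infty)$, with $y(1)=1$. Its slope $\lambda_0$ lies in $[0,1]$, and all the assertions follow.
\end{proof}

\begin{lemma}\label{lem:dich}
As $t\to\infty$, either $\lambda(t)\to0$ or $\lambda(t)\to1$.
\end{lemma}

\begin{proof}
Let $c\le0$, and define $t^+$ by $\Gamma(t^+)=2\Gamma(t)$. By Lemma~\ref{lem:blow}, all limit points of $\lambda$ lie in $[0,1]$, and
\[
\lambda(t^+)=\Psi(\lambda(t))+o(1),\qquad\Psi(r)=\frac{2r}{1+r}.
\]
The map $\Psi$ is increasing, and $\Psi(r)>r$ on $(0,1)$. Suppose that $\limsup\lambda>\epsilon>0$. Take $t_0$ large with $\lambda(t_0)>\epsilon$, and put $t_{k+1}=t_k^+$. By induction, $\lambda(t_k)>\epsilon$ for all $k$. So $l=\liminf\lambda(t_k)$ satisfies $l\ge\epsilon$ and $l\ge\Psi(l)$, which forces $l=1$. Lemma~\ref{lem:blow} then gives $\lambda\to1$ uniformly on the intervals $[t_k,t_{k+1}]$.

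If $c>0$, the same argument applies to $1-\lambda$, with $\Gamma(t^+)=\Gamma(t)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The case $\lambda\to1$.} By Lemma~\ref{lem:blow}, $u/\bar u\to1$. So \eqref{lambda} and \eqref{flux} give
\[
J=(1+o(1))A(\gamma)(u/\Gamma)^{p-1},\qquad\big|(\log|J|)'\big|\le Ce^{ct}\Gamma^{p-1}\overline{|q|}.
\]
Under \D, it follows that $J$ has a finite nonzero limit, and so $u\sim\Gamma$. This covers $c=0$. If $c\ne0$, then $\partial_t\log u\to\gamma$ by Lemma~\ref{lem:blow}, so $u$ is of type (b) even without \D.

\emph{The case $\lambda\to0$.} By Lemma~\ref{lem:blow}, $\epsilon(T):=\sup_{t\ge T}|\nabla\log u|\to0$. Moreover, there are $N_k\to\infty$ such that, for each fixed large $T$, the quantities of Corollary~\ref{cor:osc} on $Z(T,N_k)$ satisfy
\begin{equation}\label{small}
\Theta\Lambda=o(M)\ \text{ as }k\to\infty\quad(c\le0),\qquad\Theta\Lambda\le M\epsilon(T)\quad(c>0).
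\end{equation}
For $c\ne0$ this is clear. For $c=0$, choose $N_k\in(t_k,2t_k)$ using the last assertion of Lemma~\ref{lem:blow} with $\lambda_0=0$.

The oscillation of $u$ on any block is at most $CM\epsilon(T)$. So Corollary~\ref{cor:osc} gives
\[
1-\frac{\inf_{Z(T,N_k)}u}{\sup_{Z(T,N_k)}u}\le C\big(\omega(T)+\epsilon(T)\big)+o(1).
\]
Letting $k\to\infty$ and then $T\to\infty$, we see that $\log u$ satisfies the Cauchy criterion. Thus $u\sim1$.

\emph{Existence of type} (a). Take $W$ from Corollary~\ref{cor:barrier} with $f=|q|$. For $T$ large, $1+2W$ is a supersolution and $1-2W$ is a subsolution in $Z(T-1,\infty)$, both with values in $[\frac12,2]$. By comparison, a nonnegative solution in $Z(T,N)$ lies between one quarter of its boundary minimum and four times its boundary maximum. With boundary values $1$ and $N\to\infty$, we obtain a solution with values in $[\frac14,4]$. It must be of type (a).

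\emph{Existence of type} (b). Let $c\le0$. Let $u_N$ be the solution in $Z(T,N)$ which vanishes on $S_T$, is constant on $S_N$, and has $\max_{S_{T+1}}u_N=1$. Then $u_N\le4$ in $Z(T,T+1)$. By (F1), a subsequence converges to a positive solution $u$, which is $C^1$ up to $S_T$ and vanishes there. Suppose that $u\to\ell\in(0,\infty)$. Then $\lambda\to0$, so \eqref{small} holds, and $M\le5\ell$ for large $k$. Corollary~\ref{cor:osc}, applied to the last block of $Z(T,N_k)$, gives $\ell\le5C\ell\,\omega(T)$ in the limit. This is false if $T$ was chosen large enough.

Let $c>0$. The solutions $u_N$ with values $1$ on $S_T$ and $0$ on $S_N$ increase to a positive solution $u$, and converge in $C^1_{\rm loc}$. Suppose that $u\to\ell\in(0,\infty)$. For $T'$ large, apply Corollary~\ref{cor:osc} to $u_N$ on the first block of $Z(T',N)$, and let $N\to\infty$. This gives $\inf_{Z(T',T'+4)}u\le C\ell(\omega(T')+\epsilon(T'))$, which is false for large $T'$.

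In both cases $u$ is therefore of type (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:nec}}\label{sec5}

Since $q$ has one sign, \eqref{flux} shows that $J$ is monotone, and
\begin{equation}\label{mono}
|J(t')-J(t)|=\int_{Z(t,t')}e^{cs}|q|u^{p-1}\qquad(t<t').
\end{equation}

Let $u\asymp1$. Put $w=u$ if $V\le0$, and $w=-u$ if $V\ge0$. Then $P(w)\le0$, so $m(t)=\min_{S_t}w$ is bounded and eventually monotone. Hence the numbers $\delta_n=|m(n+2)-m(n-1)|$ are summable. Applying (F3) to $w-\inf_{Z(n-1,n+2)}w$, we get $\int_{Z(n,n+1)}|\nabla u|^{p-1}\le C\delta_n^{p-1}$ for large $n$. So there is $t_n\in(n,n+1)$ with $|J(t_n)|\le Ce^{cn}\delta_n^{p-1}$.

If $c\le0$, then $J(t_n)\to0$, and \eqref{mono} gives $\cI_{|q|}\le C\delta_n^{p-1}$ on $[n+1,n+2]$. If $c>0$, then \eqref{mono} gives $\cI_{|q|}\le C\delta_n^{p-1}+Ce^{-cn}$ on $[n-1,n]$. In both cases \K\ follows.

Now let $u\asymp\Gamma$. By \eqref{mono}, it suffices to show that $J$ is bounded along a sequence tending to infinity. For $c\ne0$ this follows from $|\nabla u|\le Cu$. For $c=0$, test with $\eta^pu$ if $V\ge0$, and with $\eta^pu^{1-p}$ if $V\le0$. The potential term has the favorable sign, and we obtain $\int_{Z(N,2N)}|\nabla u|^p\le CN$. So $|J|\le C$ at some point of each interval $(N,2N)$.\qed

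\section{A Fuchsian potential without ratio limits}\label{sec6}

Let $p\notin\{2,d\}$, and choose the sign in $t=\pm\log|x|$ so that $c=|d-p|>0$. Put
\[
\cL(U)=P(U)+(p-1)|\nabla U|^p.
\]
Then $e^U$ solves \eqref{cyl} with $q=\cL(U)$, and $e^Y$ is a supersolution of that equation exactly when $\cL(Y)\le\cL(U)$.

We prescribe $U$ rather than $q$. The linearization of $\cL$ at $U$ describes a medium of conductivity $e^{ct}|\nabla U|^{p-2}$. We make this a layered medium, with alternately conducting and insulating layers that approach $\partial\mathcal C_+$ as $t\to\infty$. The growth of $e^{ct}$ allows each conducting layer to carry off all the flux it receives. In this way the layers shield the cone.

\subsection{The layers}

Let $\vartheta$ be the angle between $x$ and the positive $x_d$-axis, and let $\xi=\vartheta-\pi/4$. On functions of $(t,\xi)$ we have $P(U)=\varrho^{-1}\diver(\varrho A(\nabla U))$, with the Euclidean operators of the $(t,\xi)$-plane and $\varrho=e^{ct}\sin^{d-2}\vartheta$. For $0<\xi\le\frac12$ put
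\[
y=1/\xi,\qquad s=t-y.
\]
In the coordinates $(t,s)$, let $\partial$ denote the $t$-derivative. Then $\partial y=1$, and for every function $f$
\begin{equation}\label{grad}
\nabla f=(\partial f+f_s,\;y^2f_s),\qquad|\nabla f|\asymp|\partial f|+y^2|f_s|,
\end{equation}
with absolute constants.

Let $\alpha\in(0,\frac12)$ be a small number, to be fixed in Lemma~\ref{lem:strip}. Constants denoted by $C_0$ depend only on $p$ and $d$; other constants may depend on $\alpha$.

Let $h$ be the $1$-periodic function equal to $\exp\big(-1/(s(\frac12-s))\big)$ on $(0,\frac12)$ and to $0$ on $[\frac12,1]$. Put $H(s)=e^{\alpha s}h(s)$. Let $G$ be smooth and positive, with $G=1$ on $[0,\frac34]$ and $G(s+1)=e^{2\alpha}G(s)$. Note that $H'G'\equiv0$. Define
\[
U=e^{-\alpha t}H(s)+e^{-2\alpha t}G(s)=e^{-\alpha y}h(s)+e^{-2\alpha y}\,e^{-2\alpha s}G(s).
\]
For fixed $\xi$, this is a $1$-periodic function of $t$.

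\begin{lemma}\label{lem:U}
The function $U$ has the following properties.
\begin{itemize}
\item[\textup{(i)}] $C^{-1}e^{-2\alpha y}\le U\le Ce^{-\alpha y}$, $\ \partial U\le-\alpha U$, and $|\nabla U|\ge C^{-1}U$. Every derivative of $U$ in $(t,\xi)$ is $O(U^{1-\eta})$ for every $\eta>0$.
\item[\textup{(ii)}] $|\partial^k\nabla U|\le C_0(\alpha+1/y)|\nabla U|$ for $k=1,2,3$.
\item[\textup{(iii)}] $|\nabla U|\ge C^{-1}e^{-\alpha y}$ for $s\in[\frac18,\frac38]+\mathbb Z$, and $|\nabla U|\le Ce^{-2\alpha y}$ for $s\in[\frac12,\frac34]+\mathbb Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The two terms of $\partial U=-\alpha e^{-\alpha t}H-2\alpha e^{-2\alpha t}G$ have the same sign. Hence $\partial U\le-\alpha U$ and $|\partial^{k+1}U|\le(2\alpha)^k|\partial U|$. At most one term of $U_s=e^{-\alpha t}H'+e^{-2\alpha t}G'$ is nonzero, so $|\partial^kU_s|\le(2\alpha)^k|U_s|$. Together with \eqref{grad}, this gives (ii) and the lower bound for $|\nabla U|$.

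The bounds on $U$ are clear. Those on its derivatives follow from $|h^{(k)}|\le Ch^{1-\eta}$ and $y^k\le CU^{-\eta}$. For (iii), note that $h$ is bounded away from zero on the first set, while $H=U_s=0$ on the second.
\end{proof}

Put $\sigma=|\nabla U|^{p-2}$. If $p>2$, let $I=[\frac18,\frac38]$ and $I'=[\frac12,\frac34]$. If $p<2$, interchange the two intervals. Consider two points whose $y$-coordinates differ by a bounded amount, the first with $s\in I'+\mathbb Z$ and the second with $s\in I$. By (iii),
\begin{equation}\label{contrast}
\sigma(\text{first point})\le Ce^{-\alpha|p-2|y}\,\sigma(\text{second point}).
\end{equation}

\subsection{The barrier}

Let $s_0$ be the midpoint of $I$, and let $\kappa=\frac12\min\{c,1\}$.

\begin{lemma}\label{lem:strip}
If $\alpha$ is small and $y_0$ is large, there is a smooth function $w_0\asymp e^{-\kappa y}$ on $\Sigma=\{|s-s_0|\le1,\ y\ge y_0\}$ such that
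\[
\cL(U+w_0)\le\cL(U)\le\cL(U-w_0).
\]
As $y\to\infty$, we have $\nabla w_0\to0$, and $e^{\kappa t}w_0$ tends to $1$ on $\{s=s_0\}$ and to $2$ on $\{s=s_0\pm1\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: diagonalizing the linearized operator.} The $2\times2$ matrix $a=DA(\nabla U)$ is symmetric, with eigenvalues $\sigma$ and $(p-1)\sigma$. Since $a\nabla U=(p-1)A(\nabla U)$, the linearization of $\cL$ at $U$ is
\[
Lw=(\varrho e^{pU})^{-1}\diver(\varrho e^{pU}a\nabla w).
\]
By Lemma~\ref{lem:U}(ii) and the homogeneity of $DA$,
\begin{equation}\label{slowa}
|\partial^ka|\le C_0(\alpha+1/y)\sigma\qquad(k=1,2,3).
\end{equation}
Let $b=(a\nabla t\cdot\nabla s)/(a\nabla s\cdot\nabla s)$. Since $\nabla t=(1,0)$ and $\nabla s=(1,y^2)$, we have $\partial^kb=O(y^{-2})$ for $0\le k\le3$.

For large $\tau$ and $|s-s_0|\le1$, define $t(\tau,s)$ by $t_s=b(t,s)$ and $t(\tau,s_0)=\tau$. Differentiating this equation in $\tau$ shows that
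\begin{equation}\label{flow}
t-\tau,\quad t_\tau-1,\quad t_{\tau\tau},\quad t_{\tau\tau\tau}\quad\text{are all }O(\tau^{-2}).
\end{equation}
So $(\tau,s)$ are coordinates on $\Sigma$, and $y=\tau+O(1)$. From $\nabla\tau=t_\tau^{-1}(\nabla t-b\nabla s)$ we get
\[
a\nabla\tau\cdot\nabla s=0,\qquad a\nabla\tau\cdot\nabla\tau=\frac{y^4\det a}{t_\tau^2\,a\nabla s\cdot\nabla s}\asymp\sigma.
\]
The area element is $y^{-2}t_\tau\dd\tau\dd s$. With $R=\varrho e^{pU}y^{-2}t_\tau$ we therefore have
\[
R\,Lw=(\cA w_s)_s+(\cB w_\tau)_\tau,
\]
where
\[
\cA=R\,a\nabla s\cdot\nabla s\asymp e^{c\tau}\tau^2\sigma,\qquad\cB=R\,a\nabla\tau\cdot\nabla\tau\asymp e^{c\tau}\tau^{-2}\sigma.
\]
The $\tau$-derivative at fixed $s$ is $t_\tau\partial$. So \eqref{slowa} and \eqref{flow} give, for large $\tau$,
\begin{equation}\label{slow}
|(\log X)_\tau|+|(\log X)_{\tau\tau}|\le C_0\alpha\qquad\text{for }X=e^{-c\tau}\cA\text{ and }X=e^{-c\tau}\cB.
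\end{equation}

\emph{Step 2: a strict linear supersolution.} Fix a smooth function $\chi(s)\in[0,1]$ which vanishes near $s_0$ and equals $1$ outside $I$. For $0\le\pm(s-s_0)\le1$ put
\[
\varphi(\tau,s)=\mu_\pm(\tau)\int_{s_0}^s\frac{\chi(r)}{\cA(\tau,r)}\dd r,\qquad\frac1{\mu_\pm(\tau)}=\int_{s_0}^{s_0\pm1}\frac{\chi(r)}{\cA(\tau,r)}\dd r.
\]
Then $\varphi$ is smooth and $0\le\varphi\le1$. It equals $0$ at $s_0$ and $1$ at $s_0\pm1$. We define
\[
w_0=e^{-\kappa\tau}(1+\varphi).
\]
The factor $e^{c\tau}$ of $\cA$ cancels in $\varphi$, so \eqref{slow} gives $|\varphi_\tau|+|\varphi_{\tau\tau}|\le C_0\alpha$. Hence
\[
\cB^{-1}\big(\cB(w_0)_\tau\big)_\tau\le e^{-\kappa\tau}\big[(\kappa^2-c\kappa)(1+\varphi)+C_0\alpha\big]\le e^{-\kappa\tau}\big[-\tfrac12c\kappa+C_0\alpha\big].
\]
Next, $(\cA\varphi_s)_s=\mu_\pm\chi'$ vanishes for $s\notin I$. Each of the intervals $[s_0-1,s_0]$ and $[s_0,s_0+1]$ contains an integer translate of $I'$, on which $\chi=1$. So $|\mu_\pm|$ is at most four times the maximum of $\cA$ on that translate. By \eqref{contrast},
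\[
|(\cA\varphi_s)_s|\le C\tau^4e^{-\alpha|p-2|\tau}\cB=o(\cB).
\]
This is where $p\ne2$ is used. If $C_0\alpha<c\kappa/4$, we conclude that for large $\tau$
\begin{equation}\label{strict}
Lw_0\le-C^{-1}\sigma e^{-\kappa\tau}.
\end{equation}

\emph{Step 3: the nonlinear error.} All derivatives of $U$ are bounded, and $|\nabla U|\ge C^{-1}e^{-2\alpha y}$. So $\sigma^{\pm1}$, and the derivatives of $a$ and $b$ of order at most three, are $O(e^{C_0\alpha\tau})$. Here powers of $y$ are absorbed in the exponential. By \eqref{flow} and $t_s=b$, the same bound holds for the derivatives of $t(\tau,s)$ of order at most three. It then holds for $e^{c\tau}/\cA$ and its derivatives of order at most two, and hence for those of $\varphi$. Returning to the variables $(t,\xi)$, we get
\[
|\nabla w_0|+|D^2w_0|\le Ce^{(C_0\alpha-\kappa)\tau}.
\]
For small $\alpha$ and large $\tau$, this is less than $|\nabla U|/2$. We apply Taylor's formula to
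\[
\cL(Y)=\operatorname{tr}\big(DA(\nabla Y)D^2Y\big)+A(\nabla Y)\cdot\nabla\log\varrho+(p-1)|\nabla Y|^p,
\]
viewed as a function of $(\nabla Y,D^2Y)$. After enlarging $C_0$ we obtain
\[
|\cL(U\pm w_0)-\cL(U)\mp Lw_0|\le C\sigma e^{(C_0\alpha-2\kappa)\tau}.
\]
Fix $\alpha$ so small that, in addition, $C_0\alpha<\kappa$. Then \eqref{strict} dominates this error for large $\tau$, which proves the two inequalities. The limits of $e^{\kappa t}w_0$ follow from \eqref{flow}.
\end{proof}

Since $U$ is periodic, the translates $w_j(t,\xi)=w_0(t-j,\xi)$, $j\in\mathbb Z$, satisfy the same inequalities on $\{|s-s_0-j|\le1,\ y\ge y_0\}$. At each point with $y\ge y_0$, let $w$ be the minimum of those $w_j$ which are defined there. On the curve $s=s_0+j$ we have, as $y\to\infty$,
\[
e^{\kappa(t-j)}w_j\to1,\qquad e^{\kappa(t-j)}w_{j\pm1}\to2e^{\pm\kappa}>1.
\]
After increasing $y_0$, it follows that $w=w_j$ near this curve. Between two consecutive curves, $w$ is the minimum of two of the $w_j$. So $w$ is locally Lipschitz and $1$-periodic in $t$, with $w\asymp e^{-\kappa y}$, and $\nabla w\to0$ as $y\to\infty$.

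A minimum of two supersolutions is a supersolution, and a maximum of two subsolutions is a subsolution. Therefore, for $q=\cL(U)$ and $y>y_0$,
\begin{equation}\label{subsuper}
e^{U+w}\text{ is a supersolution and }e^{U-w}\text{ is a subsolution.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:cex}}

\emph{The potential.} Let $\phi:\R\to[0,1]$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and suppose that all its positive powers are smooth. Take $\delta>0$ so small that $U>2\delta$ for $\xi$ near $\frac12$, and put $F(r)=\int_0^r\phi(r'/\delta)\dd r'$.

Extend $U$ by zero to $\mathcal C_+$; the extension is smooth by Lemma~\ref{lem:U}(i). Let $U_0=F(U)$ for $\xi\le\frac12$, and $U_0=F(2\delta)$ on the rest of $\{\vartheta\le\pi/2\}$. Extend $U_0$ evenly in $x_d$. Set
\[
u_0=e^{U_0},\qquad q=\cL(U_0),\qquad V=|x|^{-p}q.
\]
For $0<\xi\le\frac12$, with $\phi$ evaluated at $U/\delta$,
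\[
q=\phi^{p-1}P(U)+\big(\delta^{-1}(\phi^{p-1})'+(p-1)\phi^p\big)|\nabla U|^p.
\]
By Lemma~\ref{lem:U}(i), for every $\eta>0$, the field $A(\nabla U)$ and all its derivatives are $O(U^{p-1-\eta})$. Likewise, $|\nabla U|^p$ and all its derivatives are $O(U^{p-\eta})$. Hence $q$ is smooth across $\xi=0$. It vanishes where $U\ge2\delta$, so $|q|\le C\delta^{(p-1)/2}\le\varepsilon$ for small $\delta$.

\emph{The solutions.} Choose $y_1>y_0$ such that $U<\delta$ for $y\ge y_1$, and let $\beta_0=\frac12\min_{\{y=y_1\}}w>0$. For $0\le\beta\le\beta_0$ define
\[
w^+=0\ \text{ in }\mathcal C_+,\qquad w^+=\min\{w,\beta\}\ \text{ for }0<\xi<1/y_1,\qquad w^+=\beta\ \text{ elsewhere}.
\]
Let $w^-$ be the reflection of $w^+$ in $\{x_d=0\}$.

Constant multiples of $u_0$ are solutions. So by \eqref{subsuper}, $u_0e^{w^+}$ is a supersolution away from $\partial\mathcal C_+$. It is continuous, and its gradient tends to zero on both sides of $\partial\mathcal C_+$. Cutting off test functions near this hypersurface thus produces an error that tends to zero. Hence $u_0e^{w^+}$ is a supersolution on the whole cylinder. In the same way, $u_0e^{\beta-w^-}$ is a subsolution.

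At every point one of $w^\pm$ equals $\beta$, so $\beta-w^-\le w^+$. Solve the Dirichlet problem in $Z(-N,N)$ with data between the two barriers, and let $N\to\infty$. By comparison and (F1), we obtain a solution $u_\beta$ with
\[
u_0\le u_0e^{\beta-w^-}\le u_\beta\le u_0e^{w^+}\le e^\beta u_0.
\]
Both barriers equal $1$ in $\mathcal C_+$ and $e^\beta$ in $\mathcal C_-$. This proves the first part.

\emph{Entire solutions.} Let $p<d$, so that $t=\log|x|$, and assume $2\delta<e^{-1}$. Put $k(t)=e^{1/t}$ for $t<0$, and $k(t)=0$ for $t\ge0$. Define $\widehat U$ in the same way as $U_0$, but with $F(U+k)$ in place of $F(U)$. Then $\widehat U=U_0$ for $t\ge0$, and $\widehat U$ is constant for $t\le-1$.

For $t\ge-1$ we have $k'\le-k$. Together with $\partial U\le-\alpha U$, this gives $|\nabla(U+k)|\ge C^{-1}(U+k)$. Also, all derivatives of $U+k$ are $O((U+k)^{1-\eta})$. The argument above then shows that $\widehat V=|x|^{-p}\cL(\widehat U)$ is smooth in $\R^d$, and that $|\widehat V|\le\varepsilon|x|^{-p}$ for small $\delta$. Moreover, $\widehat V=V$ for $|x|\ge1$, and $\hat u=e^{\widehat U}\asymp1$ is an entire solution for $\widehat V$.

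Let $v_N$ solve the equation with potential $\widehat V$ in $\{|x|<e^N\}$, with boundary values $u_\beta$. By comparison, $\hat u\le v_N\le e^\beta\hat u$. So a subsequence converges to an entire solution $v_\beta$.

Apply \eqref{picone} in $Z(0,N)$ to the pairs $(v_N,u_\beta)$ and $(u_\beta,v_N)$, with $\eta=0$ for $t\le1$ and $\eta=1$ for $t\ge2$. The right-hand sides are bounded uniformly in $N$. Hence
\[
\int_{Z(2,\infty)}\big(A(\nabla\log v_\beta)-A(\nabla\log u_\beta)\big)\cdot\nabla\log\frac{v_\beta}{u_\beta}<\infty.
\]
By (F1), both logarithmic gradients are bounded and uniformly continuous. Therefore $\nabla\log(v_\beta/u_\beta)\to0$ as $t\to\infty$. It follows that $v_\beta(-re_d)/v_\beta(re_d)\to e^\beta$ as $r\to\infty$, so no two of the $v_\beta$ are proportional.\qed

\section{Applications and open problems}\label{sec7}

A positive solution $u$ has \emph{minimal growth at} $\zeta$ if the following holds in every small punctured neighborhood of $\zeta$ with smooth boundary: each positive $C^1$ supersolution that dominates $u$ on the boundary (excluding $\zeta$) dominates $u$ throughout the neighborhood.

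\begin{lemma}\label{lem:min}
A positive solution $u$ has minimal growth at $\zeta$ if $|x|^{d-p}u^p\to0$ there. The same is true if $p=d$, $V$ satisfies \K, and $u$ is bounded.
\end{lemma}

\begin{proof}
Let $v$ be such a supersolution. Apply \eqref{picone} to $u$ and $(1+\epsilon)v$, with $\eta$ decreasing from $1$ to $0$ on $[N,N+1]$. Testing with $v^{1-p}$ times the $p$-th power of a cutoff gives $\int_{Z(N,N+1)}|\nabla\log v|^p\le C$. So the right-hand side of \eqref{picone} tends to zero if $e^{ct}u^p\to0$, and then $u\le(1+\epsilon)v$. In the second case, let $\eta$ decrease on $[N,2N]$ and use \eqref{logcac}, which also holds for $v$.
\end{proof}

\begin{corollary}
Let $V$ satisfy \K. The solutions of minimal growth at $\zeta$ are exactly those of type \textup{(a)} in the classical cases, and those of type \textup{(b)} in the nonclassical cases.
\end{corollary}

\begin{proof}
These solutions exist by Theorem~\ref{thm:main}, and they satisfy the hypotheses of Lemma~\ref{lem:min}. Conversely, a solution of minimal growth is bounded by a multiple of one of them, so it cannot be of the other type.
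\end{proof}

In particular, let $p<d$, and let $V\in L^\infty_{\rm loc}(\R^d)$ satisfy \eqref{fuchs} and \K\ at infinity. Then a positive entire solution tends to zero if and only if it has minimal growth at infinity, that is, if and only if the equation is critical. In \cite[Theorem 8.6]{FP2} this equivalence requires $V$ to be integrable.

\begin{corollary}
Let $p\notin\{2,d\}$. Parts \textup{(i)} and \textup{(iii)} of the conjecture in Section~\ref{sec1} fail both at $\zeta=0$ and at $\zeta=\infty$. Part \textup{(ii)} fails in the nonclassical cases. Moreover, for all $p\ne2$ and $d\ge2$, the strong comparison principle proposed in \cite[Conjecture~3.1]{FP1} fails for a smooth potential.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:cex} disproves (i) and (iii), and also (ii) for $p<d$, $\zeta=\infty$. If $p>d$, each $u_\beta$ has minimal growth at infinity by Lemma~\ref{lem:min}, which disproves (ii) for $\zeta=0$. Finally, for $\beta>0$ the distinct solutions $u_0\le u_\beta$ coincide on an open set. If $p=d\ge3$, take the planar example and regard it as a function of $d$ variables.
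\end{proof}

In contrast with the example of Cuesta and Tak\'a\v c \cite{CT}, the two functions here solve the same homogeneous equation \eqref{eq}.

Our construction needs $c\ne0$, so it leaves the conjecture open for $p=d\ge3$. By Theorem~\ref{thm:limit}, the potential we constructed must change sign. We do not know whether ratio limits exist for all Fuchsian potentials of one sign, nor whether part (ii) can fail in the classical cases.

\end{document}
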